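\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Regularity of powers of ideals of flag varieties]{On the regularity of ordinary and symbolic powers of the ideals of flag varieties}
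\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\neq 0$ be the ideal of a flag variety $X=G/P$, embedded by a complete linear system, in characteristic zero. We prove that
$$\reg(I^s)=\reg(I^{(s)})=s+\max\{s,\rho_s\}\qquad\text{for all } s\geq 1,$$
where $\rho_s\leq\dim X$ is read off from the twisted Hodge numbers of $X$. Thus the properties which Minh and Nevo--Peeva conjectured for edge ideals hold for all flag varieties. For the Pl\"ucker ideal of $\Gr(a,a+b)$, with $a\geq 3$ and $b\geq 4$, the common value is $s+\max\{s,(a-1)(b-1)\}$. We also show that $I^s=I^{(s)}\cap\mm^{2s}$, and that the Rees algebra and the special fiber ring of $I$ have rational singularities. Finally, the inequalities $\reg(I^{(s)})\leq\reg(I^s)\leq 2s+\reg(I)-2$ are proved for every projective local complete intersection with a Koszul coordinate ring.
\end{abstract}

\maketitle

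%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{sec1}

Fix an algebraically closed field $\KK$ of characteristic zero and a standard graded polynomial ring $S$ over $\KK$, with homogeneous maximal ideal $\mm$. A finitely generated graded $S$-module $M$ has Castelnuovo--Mumford regularity
$$\reg(M)=\max\{t+k\mid H^t_{\mm}(M)_k\neq 0\}.$$
An ideal generated in degree $d$ has a linear resolution exactly when its regularity is $d$.

For a homogeneous ideal $I$, the function $\reg(I^s)$ is eventually linear \cite{cht,ko}. This theorem gives neither the constant term nor the small values, and it says nothing about the symbolic powers $I^{(s)}$. For ideals generated by quadrics, the subject has been guided by the following four statements.
\begin{itemize}
\item[(A)] $\reg(I^s)\leq 2s+\reg(I)-2$ for all $s\geq 1$.
\item[(B)] $\reg(I^{(s)})=\reg(I^s)$ for all $s\geq 1$.
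\item[(C)] $\reg(I^{(s)})\leq 2s+\reg(I)-2$ for all $s\geq 1$.
\item[(D)] $I^s$ has a linear resolution for all $s\gg 0$.
\end{itemize}
For edge ideals of graphs, (A) was conjectured by Alilooee, Banerjee, Beyarslan and H\`a (see \cite{bbh}) and (B) by Minh. Nevo and Peeva \cite{np} proposed (D) for gap-free graphs. Seyed Fakhari \cite{sf} singled out (C) and proved it for $s\leq 3$, and also for $s=4$ when the complement of the graph is chordal. The latter class was completed by Ahmed and Namiq \cite{an}.

All four conjectures on edge ideals have recently been settled. See Dupont Garc\'ia \cite{du} and H\`a \cite{ha} for (D), Chen and Hu \cite{ch} and Chau, Roy and Saha \cite{crs} for (B), and Dupont Garc\'ia and Mart\'inez-Bernal \cite{dm} for a formula which implies (A)--(D). For gap-free graphs, this formula reads
\begin{equation}\label{gapfree}
\reg(I^s)=\reg(I^{(s)})=s+\max\{s,\reg(I)-1\}.
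\end{equation}

The next question is how much of this is true for quadrics which are not monomials. Some hypothesis is needed, because Conca \cite{co} found an ideal of quadrics with a linear resolution whose square does not have one. The classical prime ideals generated by quadrics are those of the flag varieties $G/P$, beginning with the Pl\"ucker ideals. The closest earlier results on their powers are the following.

$\bullet$ Raicu \cite{ra} computed the regularity of all ordinary and symbolic powers of the ideal of $2$-minors of a generic matrix.

$\bullet$ Perlman \cite{pe} computed the regularity of large ordinary and symbolic powers of the ideal of $\Gr(2,N)$, and decided which of its ordinary powers have linear resolutions.

$\bullet$ If the ideal of a smooth variety in $\PP^r$ is generated by quadrics, then $\reg(I^s)\leq 2s+r$, and $I^s$ agrees with $I^{(s)}$ in degrees at least $2s+r$. This is due to Ein, H\`a and Lazarsfeld \cite{ehl}, following the bound for ideal sheaves in \cite{bel}.

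The first two results rest on a multiplicity-free decomposition of the polynomial ring. No such decomposition is available for most flag varieties, for instance for $\Gr(a,N)$ with $3\leq a\leq N-3$.

In this paper we prove (A)--(D) for every flag variety, in every Lie type, and we determine the regularity of each power. Let $X=G/P$ have dimension $n$, and let $I\neq 0$ be its ideal in the embedding given by an ample line bundle $\cO_X(1)$. For $s\geq 1$, set
\begin{equation}\label{rho}
\rho_s=\max\big\{n+1-p-l\ \big|\ 0\leq p<s,\ l\geq 1,\ H^p(X,\Omega_X^{n-p}(l))\neq 0\big\}.
\end{equation}
Then $\reg(I)-1=\rho_1\leq\rho_2\leq\cdots\leq n$. Our main result, Theorem \ref{main}, says that
$$\reg(I^s)=\reg(I^{(s)})=s+\max\{s,\rho_s\}\quad\text{and}\quad I^s=I^{(s)}\cap\mm^{2s}$$
for all $s\geq 1$. In particular, $I^s$ has a linear resolution for $s\geq n$. We deduce in Corollary \ref{rees} that the Rees algebra of $I$, and the algebra generated by the quadrics of $I$, are normal and Cohen--Macaulay with rational singularities.

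Formula (\ref{gapfree}) itself holds for all complete flag varieties (Corollary \ref{full}). In Theorem \ref{grass} we show that it also holds for all Pl\"ucker ideals, apart from those of $\Gr(3,6)$ and of $\Gr(2,N)$ with $N\geq 6$ even. For these, finitely many values are larger by one.

Statements (A) and (C) do not need a group action. We prove them in Theorem \ref{koszul} whenever $S/I$ is Koszul and $\Proj(S/I)$ is a local complete intersection.

The proof of Theorem \ref{main} compares $I^j/I^{j+1}$ with the exterior powers of the cotangent complex of $S/I$. These are the summands of the Hochschild complex, and the central step, Theorem \ref{hh}, is a vanishing theorem for its local cohomology. In each degree, the Hochschild complex is governed by the cycle of diagonals $x_1=x_2,\ \ldots,\ x_r=x_1$ in $X^r$. They do not meet transversally. We replace the last equation by $x_r=gx_1$, where $g$ varies over $G$. The new arrangement is transversal, and a logarithmic Koll\'ar vanishing theorem applies to it. Since $G$ is affine, we can then return to $g=1$.

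The use of a \emph{path} of diagonals to prove that $S/I$ is Koszul is due to Inamdar and Mehta \cite{im} and Bezrukavnikov \cite{be}. The cycle of length two corresponds to Wahl's conjecture on Gaussian maps, proved by Kumar \cite{ku}. Symmetric powers of complexes, and Nakano vanishing applied to symmetric powers of the normal sequence, are used for related purposes in \cite{ehl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{sec2}

Here we fix the notation and collect the known results on which the proofs rely.

Write $V=S_1$ and $\PP=\Proj S$. Let $0\neq I\subseteq\mm^2$ be a homogeneous ideal, put $R=S/I$, and assume that $X=\Proj R$ is nonempty. Its ideal sheaf is denoted by $\cI$. The algebra $R$ is {\it Koszul} if $\Tor_i^R(\KK,\KK)$ is concentrated in degree $i$ for all $i$.

The {\it symbolic power} $I^{(s)}$ is the intersection of the primary components of $I^s$ at the minimal primes of $I$. Suppose that $X$ is a local complete intersection, with normal bundle $\cN$. Then $\cI^j/\cI^{j+1}=\Sym^j\cN^*$ is locally free on the Cohen--Macaulay scheme $X$. So the only possible embedded prime of $I^s$ is $\mm$, and
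\begin{equation}\label{sat}
I^{(s)}/I^s=H^0_{\mm}(S/I^s),\qquad H^t_{\mm}(S/I^{(s)})=H^t_{\mm}(S/I^s)\quad (t\geq 1).
\end{equation}
In particular, $\reg(I^{(s)})\leq\reg(I^s)$.

For a complex $C$ we write $H^t(C)=H_{-t}(C)$, and we shift so that $H^t(C[j])=H^{t+j}(C)$. If $C$ consists of graded $S$-modules, put $H^t_{\mm}(C)=H^t(\check C\otimes_S C)$, where $\check C$ is the augmented \v{C}ech complex on a basis of $V$. Since $\check C$ is bounded, both spectral sequences of this double complex converge. Hence $H^t_{\mm}(C)_k=0$ under either of the following conditions.
\begin{itemize}
\item[(S1)] $H^{t+i}_{\mm}(C_i)_k=0$ for all $i$.
\item[(S2)] $H^{t+i}_{\mm}(H_i(C))_k=0$ for all $i$.
\end{itemize}
If all terms of $C$ vanish in degree $k$, then $H^t_{\mm}(C)_k$ is the hypercohomology $\mathbb{H}^{t-1}(\PP,\widetilde C(k))$.

Symmetric and exterior powers of complexes of free modules are taken with the usual sign rule. In characteristic zero they are natural direct summands of tensor powers, so they preserve homotopy equivalences. Moreover, $\Sym^p(C[-1])\cong(\bigwedge^pC)[-p]$.

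Let $T\to R$ be the graded minimal model of $R$ over $S$ \cite[Section 7.2]{av}. Thus $T$ is a differential graded algebra resolving $R$, and it is the free graded-commutative algebra on finite-dimensional graded spaces $U_0=V,U_1,U_2,\ldots$, with $U_i$ in homological degree $i$. As a bigraded space, $\Tor^R(\KK,\KK)$ is the free graded-commutative algebra on the $U_i$, now placed in homological degree $i+1$. So if $R$ is Koszul, then $U_i$ is concentrated in internal degree $i+1$.

The {\it cotangent complex} of $R$ over $\KK$ is $\LL=R\otimes_T\Omega_T$, with terms $\LL_i=R\otimes U_i$. We set
$$\LL^p=\textstyle\bigwedge^p\LL\qquad\text{and}\qquad \MM=(\LL/\LL_0)[-1].$$
Then $\LL^0=R$, the terms of $\LL^p$ vanish in degrees less than $p$, and $\MM[1]$ is the cotangent complex of $R$ over $S$. We have $H_0(\LL)=\Omega_R$ and $H_0(\MM)=I/I^2$. The higher homology of $\LL$ vanishes where $R$ is smooth, and that of $\MM$ vanishes where $I$ is generated by a regular sequence \cite{qu}.

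For a graded $R$-bimodule $F$, the {\it normalized Hochschild complex} $C(F)$ has terms $C_i(F)=F\otimes R_+^{\otimes i}$, where $R_+=\mm R$. Its differential is $\sum_{j=0}^i(-1)^j\partial_j$, where
\begin{align*}
\partial_0(z\otimes f_1\otimes\cdots\otimes f_i)&=(z\cdot f_1)\otimes f_2\otimes\cdots\otimes f_i,\\
\partial_i(z\otimes f_1\otimes\cdots\otimes f_i)&=(f_i\cdot z)\otimes f_1\otimes\cdots\otimes f_{i-1},
\end{align*}
and $\partial_j$ multiplies $f_j$ with $f_{j+1}$ for $0<j<i$. In the derived category of graded $S$-modules we have
\begin{equation}\label{hkr}
C(R)\simeq\bigoplus_{p\geq 0}\LL^p[p].
\end{equation}
Indeed, $C(T)\to C(R)$ and the Hochschild--Kostant--Rosenberg map $C(T)\to\bigoplus_p\Omega_T^p[p]$ are $S$-linear quasi-isomorphisms; see \cite[Section 8]{qu} and \cite[Section 5.4]{lo}.

A {\it flag variety} is a variety $X=G/P$ of dimension $n\geq 1$, where $G$ is a connected, simply connected semisimple group and $P$ is a parabolic subgroup. We always embed $X$ by the complete linear system of an ample line bundle $L=\cO_X(1)$. Then $R=\bigoplus_{d\geq 0}H^0(X,L^d)$ is a Cohen--Macaulay Koszul algebra on which $G$ acts (see \cite{im,be} and \cite[Chapter 3]{bk}). Since $X$ has a cell decomposition, $H^q(X,\Omega_X^p)=0$ for $p\neq q$. By Serre duality, $H^{n+1}_{\mm}(R)_{-l}$ is dual to $H^0(X,\Omega_X^n(l))$. Hence the number $\rho_1$ of (\ref{rho}) equals $\reg(R)=\reg(I)-1$.

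Finally, we state the logarithmic form of Koll\'ar's vanishing theorem in the case that we need.

\begin{thm}[{\cite[Theorem 6.3(ii)]{fu}}] \label{kollar}
Let $f:Z\to Y$ and $\pi:Y\to Y_0$ be projective morphisms of varieties, with $Z$ smooth and $Y_0$ affine. Let $\Delta$ be a reduced simple normal crossing divisor on $Z$, possibly zero, and let $\cM$ be a $\pi$-ample line bundle. Then $H^q(Y,f_*\cO_Z(K_Z+\Delta)\otimes\cM)=0$ for all $q>0$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An upper bound for the regularity of powers} \label{sec3}

This section establishes (A) and (C) for local complete intersections with a Koszul coordinate ring. The first lemma replaces $I^j/I^{j+1}$ by a complex of free $R$-modules.

\begin{lem} \label{sym}
Suppose that $X$ is a local complete intersection, and let $j\geq 0$. The natural map
$$H^t_{\mm}(\Sym^j\MM)\longrightarrow H^t_{\mm}(I^j/I^{j+1})$$
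is surjective for $t=0$ and bijective for $t\geq 1$.
\end{lem}

\begin{proof}
We have $H_0(\Sym^j\MM)=\Sym^j(I/I^2)$, which gives a surjection of complexes $\Sym^j\MM\to I^j/I^{j+1}$. Let $C$ be its kernel. At a prime of $R$ different from $R_+$, the ideal $I$ is generated by a regular sequence. There $\MM$ is homotopy equivalent to the free module $I/I^2$, and $\Sym^j(I/I^2)=I^j/I^{j+1}$. Hence all $H_i(C)$ have finite length. They vanish for $i<0$, so (S2) gives $H^t_{\mm}(C)=0$ for $t\geq 1$. The long exact sequence of local cohomology finishes the proof.
\end{proof}

\begin{thm} \label{koszul}
Suppose that $R=S/I$ is Koszul and that $X$ is a local complete intersection. Then for all $s\geq 1$,
$$\reg(I^{(s)})\leq\reg(I^s)\leq 2s+\reg(I)-2.$$
\end{thm}

\begin{proof}
As $R$ is Koszul, $\MM_i=R\otimes U_{i+1}$ is a direct sum of copies of $R(-i-2)$. So $(\Sym^j\MM)_i$ is a direct sum of copies of $R(-i-2j)$. If $t+k>2j+\reg(R)$, then $H^{t+i}_{\mm}(R)_{k-i-2j}=0$ for every $i$. By (S1) and Lemma \ref{sym},
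$$\reg(I^j/I^{j+1})\leq 2j+\reg(R).$$
The module $S/I^s$ is filtered by these quotients for $0\leq j<s$. Therefore $\reg(S/I^s)\leq 2s-2+\reg(R)$, which is the second inequality. The first one follows from (\ref{sat}).
\end{proof}

Complete intersections of quadrics attain this bound for every $s$. The condition on $X$ cannot be dropped: an ideal of quadrics with a linear resolution defines a Koszul algebra, so Conca's example \cite{co} applies.

For sharper results, we need a second description of $\Sym^j\MM$.

\begin{lem} \label{filt}
The complex $\Sym^j\MM$ is homotopy equivalent to a complex with a filtration $\Phi^0\supseteq\cdots\supseteq\Phi^{j+1}=0$ such that
$$\Phi^p/\Phi^{p+1}\cong\Sym^{j-p}V\otimes\LL^p[-p].$$
In particular,
$$H^t_{\mm}(\Phi^p/\Phi^{p+1})_k=\Sym^{j-p}V\otimes H^{t-p}_{\mm}(\LL^p)_{k-j+p}.$$
\end{lem}

\begin{proof}
Let $\MM'$ be the cone of the inclusion $R\otimes V=\LL_0\to\LL$, shifted by $[-1]$. It is homotopy equivalent to $\MM$, and there is a termwise split exact sequence
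$$0\longrightarrow\LL[-1]\longrightarrow\MM'\longrightarrow R\otimes V\longrightarrow 0.$$
Take for $\Phi^p$ the image of $\Sym^p(\LL[-1])\otimes\Sym^{j-p}\MM'$ in $\Sym^j\MM'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Hochschild complex of a flag variety} \label{sec4}

From now on, $X=G/P$ is a flag variety. Our goal in this section is Theorem \ref{hh}, which controls the local cohomology of all the complexes $\LL^p$ in positive degrees. We begin with the geometric input.

Fix $r\geq 1$, write $[r]=\{1,\ldots,r\}$, and set $Y=G\times X^r$. For a point $(g,x_1,\ldots,x_r)$ of $Y$, put $x_{r+1}=gx_1$. Define
$$D_i=\{x_i=x_{i+1}\}\quad(i\in[r]),\qquad D_J=\bigcap_{i\in J}D_i\quad(J\subseteq[r]),$$
so that $D_\emptyset=Y$. Since $G$ acts transitively, the map $(x_1,\ldots,x_{r+1}):Y\to X^{r+1}$ is smooth. The consecutive diagonals of $X^{r+1}$ meet transversally. Therefore the $D_i$ are smooth, and locally they are defined by disjoint parts of a regular system of parameters.

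\begin{lem} \label{model}
There exist a smooth variety $Z'$, a reduced simple normal crossing divisor $\Theta'$ on $Z'$, and a projective morphism $f:Z'\to Y$ such that
\begin{itemize}
\item[(i)] $K_{Z'}+\Theta'\sim 0$ and $f_*\cO_{Z'}=\cO_Y$;
\item[(ii)] $\Theta'$ has distinct components $E_1,\ldots,E_r$ with $f(E_i)=D_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B\subseteq P$ be a Borel subgroup, and put $\cB=G/B$ and $e=\dim\cB$. There is a $G$-linearized line bundle $\cA$ on $\cB$ with $\omega_{\cB}=\cA^{-2}$. For each simple root $\alpha$, it has degree one on the fibers of the $\PP^1$-bundle $\cB\to G/P_\alpha$. Repeat a reduced word for the longest element of the Weyl group $r$ times. This gives a sequence $\alpha_1,\ldots,\alpha_m$ of simple roots, with $m=re$. Let
$$\Gamma=\{(y_0,\ldots,y_m)\in\cB^{m+1}\mid y_{j-1},y_j\text{ have the same image in }G/P_{\alpha_j}\text{ for all } j\}.$$
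This Bott--Samelson variety is a tower of $\PP^1$-bundles over $\cB$ (see \cite[Section 2.2]{bk}). The divisors $\Theta_j=\{y_{j-1}=y_j\}$ come from sections of these bundles, and they have simple normal crossings. The map $(y_0,y_e,\ldots,y_{re}):\Gamma\to\cB^{r+1}$ is projective and birational.

Write $\cA_j$ for the pullback of $\cA$ along $y_j$. The relative canonical bundle of the $j$-th step of the tower is $\cO(-\Theta_j)\otimes\cA_j^{-1}\otimes\cA_{j-1}$, because these two bundles have the same degree on the fibers and the same restriction to the section. Thus
$$\omega_\Gamma=\cO\Big(-\sum_j\Theta_j\Big)\otimes\cA_0^{-1}\otimes\cA_m^{-1}.$$

Now let $Z=\{(g,y)\in G\times\Gamma\mid y_m=gy_0\}$. The projection $Z\to\Gamma$ is smooth, with fibers isomorphic to $B$. So $Z$ is a smooth variety, and $\sum_j\Theta_j$ pulls back to a simple normal crossing divisor $\Theta$. Also, $Z$ is the preimage of the diagonal under the smooth map $(gy_0,y_m):G\times\Gamma\to\cB\times\cB$. Hence its normal bundle has determinant $\cA_m^2$. The bundle $\omega_G$ is trivial, and the linearization gives $\cA_0|_Z\cong\cA_m|_Z$. By adjunction,
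$$K_Z+\Theta\sim 0.$$

The map $(g,y_0,y_e,\ldots,y_{(r-1)e}):Z\to G\times\cB^r$ is a smooth base change of $\Gamma\to\cB^{r+1}$, so it is projective and birational. Composing it with $G\times\cB^r\to Y$, we get a projective morphism under which $\cO_Z$ has direct image $\cO_Y$.

For $i\in[r]$, consider the stratum $W_i=\{y_{(i-1)e}=\cdots=y_{ie}\}$ of $\Theta$. We claim that it maps onto $D_i$. If $r\geq 2$, a point of $D_i$ can be lifted to a point of $G\times\cB^r$ satisfying the corresponding equation, because this equation only determines one of the coordinates in terms of another. If $r=1$, we need that an element $g$ fixing $x\in X$ also fixes a point of $\cB$ above $x$. This holds because $g$ lies in a Borel subgroup of the stabilizer of $x$. In both cases the lifted point is in the image of $W_i$.

The strata $W_1,\ldots,W_r$ are intersections of pairwise disjoint sets of components of $\Theta$. Blow them up one after another. Let $Z'$ be the result, $\Theta'$ the reduced preimage of $\Theta$, and $E_i$ the preimage of $W_i$. Each center is a stratum of a simple normal crossing divisor. So $\Theta'$ has simple normal crossings, and $K_{Z'}+\Theta'$ is the pullback of $K_Z+\Theta$. This proves (i) and (ii).
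\end{proof}

\begin{prop} \label{cycle}
Let $\cM$ be the pullback to $Y$ of an ample line bundle on $X^r$. The sequence of alternating restriction maps
$$H^0(Y,\cM)\to\bigoplus_{|J|=1}H^0(D_J,\cM)\to\bigoplus_{|J|=2}H^0(D_J,\cM)\to\cdots\to H^0(D_{[r]},\cM)\to 0$$
is exact. Moreover, $H^q(D_J,\cM)=0$ for all $q>0$ and $J\subseteq[r]$.
\end{prop}

\begin{proof}
Let $\cI_J$ be the ideal sheaf of the reduced union $\bigcup_{i\in J}D_i$, and put $\Delta_J=\Theta'-\sum_{i\in J}E_i$. By Lemma \ref{model},
$$\cI_J=f_*\cO_{Z'}\Big(-\sum_{i\in J}E_i\Big)\cong f_*\cO_{Z'}(K_{Z'}+\Delta_J).$$
Apply Theorem \ref{kollar} to the projection $Y\to G$. It shows that $\cI_J\otimes\cM$ has no higher cohomology. By transversality, the tensor product of the complexes $[\cO_Y\to\cO_{D_i}]$, for $i\in J$, gives an exact sequence
$$0\to\cI_J\to\cO_Y\to\bigoplus_{i\in J}\cO_{D_i}\to\cdots\to\cO_{D_J}\to 0.$$
Twist it by $\cM$. Induction on $|J|$, starting from $\cI_\emptyset=\cO_Y$, shows that $\cO_{D_J}\otimes\cM$ has no higher cohomology. For $J=[r]$ we therefore have an exact sequence of sheaves without higher cohomology, and it stays exact on global sections.
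\end{proof}

The deepest stratum $D_{[r]}$ does not depend on $r$. It is the variety
$$\Xi=\{(g,x)\in G\times X\mid gx=x\},$$
which is a bundle over $X$ with fiber $P$. In particular, $\Xi$ is smooth and irreducible. For $(g,x)\in\Xi$, the element $g$ acts on the line $x\subset\Spec R$ by a scalar $\chi(g,x)$. The unit $\chi$ is not identically $1$, since $L$ is nontrivial. Let $\Xi_1\subset\Xi$ be the Cartier divisor $\chi=1$. For $d\geq 1$, Proposition \ref{cycle} gives $H^q(\Xi,L^d)=0$ for $q>0$. Multiplication by $\chi-1$ then yields, for $d\geq 1$,
\begin{equation}\label{xi}
H^0(\Xi_1,L^d)=\frac{H^0(\Xi,L^d)}{(\chi-1)H^0(\Xi,L^d)},\qquad H^q(\Xi_1,L^d)=0\quad(q>0).
\end{equation}

We now twist the Hochschild complex by the universal element of $G$. Let $A=\KK[G]$, placed in degree zero, and let $R'=A\otimes R$ be the ring of functions on $G\times\Spec R$. Define $\gamma:R\to R'$ by $\gamma(\varphi)(g,v)=\varphi(gv)$. We make $R'$ into an $R$-bimodule by
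$$h\cdot\varphi=h\varphi,\qquad\varphi\cdot h=\gamma(\varphi)h.$$
Then $C(R')$ is a complex of free $R'$-modules, and evaluation at $g=1$ turns it into $C(R)$.

To relate $C(R')$ to Proposition \ref{cycle}, we use two auxiliary bimodules. Let $u,w$ be new variables. For $c=1,2$, let $F_c$ be the graded bimodule with components
$$(F_c)_a=R'_a\otimes\KK[u,w]_{a-c}.$$
For $h\in R'$, $\psi\in\KK[u,w]$ and $\varphi\in R_b$, its actions are
$$(h\psi)\cdot\varphi=h\varphi\, w^b\psi,\qquad\varphi\cdot(h\psi)=\gamma(\varphi)h\,u^b\psi.$$
Setting $u=w=1$ gives an exact sequence of bimodules
\begin{equation}\label{bimod}
0\longrightarrow F_2\xrightarrow{\ u-w\ }F_1\longrightarrow R'_+\longrightarrow 0.
\end{equation}

\begin{lem} \label{aux}
Let $c\in\{1,2\}$ and $d\geq c$. Then $H_i(C(F_c))_d=0$ for $0<i<d-c$. The rule $hu^\alpha w^\beta\mapsto\chi^{-\alpha}h|_\Xi$ induces a surjection
$$\varepsilon_c:H_0(C(F_c))_d\longrightarrow H^0(\Xi,L^d),$$
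which is bijective if $d>c$.
\end{lem}

\begin{proof}
Take $r=d-c+1$ and $\cM=L^c\boxtimes L\boxtimes\cdots\boxtimes L$. We identify $C(F_c)_d$ with the sequence of Proposition \ref{cycle} without its last term.

Let $J\subsetneq[r]$ have complement $\{\sigma_0<\cdots<\sigma_i\}$. The equations of $D_J$ are
\begin{gather*}
x_1=\cdots=x_{\sigma_0},\qquad x_{\sigma_i+1}=\cdots=x_r=gx_1,\\
x_{\sigma_{j-1}+1}=\cdots=x_{\sigma_j}\quad(1\leq j\leq i).
\end{gather*}
So $D_J\cong G\times X^{i+1}$. Regard sections of $\cM$ as multihomogeneous functions of $g$ and of vectors $v_1,\ldots,v_r$ in $\Spec R$, and impose the same equations on the vectors. This identifies $H^0(D_J,\cM)$ with
$$R'_{a_0}u^\alpha w^\beta\otimes R_{a_1}\otimes\cdots\otimes R_{a_i},$$
where $\alpha=r-\sigma_i$, $\beta=\sigma_0-1$, $a_0=c+\alpha+\beta$, and $a_j=\sigma_j-\sigma_{j-1}$ for $j\geq 1$. As $J$ runs through the subsets of size $r-i-1$, each such summand of $C_i(F_c)_d$ occurs exactly once.

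Suppose that $i\geq 1$, and consider the restriction from $D_J$ to $D_{J\cup\{\sigma_j\}}$. For $0<j<i$, it multiplies $R_{a_j}$ with $R_{a_{j+1}}$. For $j=0$, it multiplies $R_{a_1}$ into the first factor and raises $\beta$ by $a_1$. For $j=i$, it evaluates the last factor at $gv_1$, multiplies it into the first factor, and raises $\alpha$ by $a_i$. In each case it is $\partial_j$. We may choose the signs in Proposition \ref{cycle} so that this restriction has sign $(-1)^j$, and then the two complexes agree.

For $i=0$, identify $\cM|_\Xi$ with $L^d$ by setting $v_1=\cdots=v_r$. As $gv_1=\chi v_1$ on $\Xi$, the last restriction map sends $hu^\alpha w^\beta$ to $\chi^{-\alpha}h|_\Xi$. The term $H^0(Y,\cM)$ sits in homological degree $r-1=d-c$. All assertions now follow from Proposition \ref{cycle}.
\end{proof}

\begin{lem} \label{twisted}
For $i\geq 1$, the module $H_i(C(R'))$ vanishes in degrees $d\geq i+2$. Restriction to $\Xi_1$ induces a map
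$$H_0(C(R'))_d\longrightarrow H^0(\Xi_1,L^d),$$
which is surjective for $d=1$ and bijective for $d\geq 2$.
\end{lem}

\begin{proof}
The module $H_0(C(R'))$ is the quotient of $R'$ by the ideal generated by all $\varphi-\gamma(\varphi)$. These elements vanish on $\Xi_1$, so the map is well defined. For $d=1$ it is surjective, by (\ref{xi}) and the surjectivity of $\varepsilon_1$.

Let $d\geq 2$. The quotient $C(R')/C(R'_+)$ is the tensor product of $A$ with the reduced bar complex of $R$. Its $i$-th homology is $A\otimes\Tor_i^R(\KK,\KK)$, which lives in degree $i$ because $R$ is Koszul. Hence
$$H_i(C(R'))_d=H_i(C(R'_+))_d\qquad\text{for } i\leq d-2.$$
From (\ref{bimod}) we obtain the exact sequence
$$H_i(C(F_1))_d\to H_i(C(R'_+))_d\to H_{i-1}(C(F_2))_d\to H_{i-1}(C(F_1))_d.$$
For $2\leq i\leq d-2$, its first and third terms vanish by Lemma \ref{aux}, and so does the second.

For the remaining values of $i$, observe that
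$$\varepsilon_1\circ(u-w)=(\chi^{-1}-1)\,\varepsilon_2.$$
If $i=1$ and $d\geq 3$, the first term of the sequence vanishes. The last map is injective, because $\varepsilon_2$ is bijective and $\Xi$ is integral. So the second term vanishes again. Finally, $\varepsilon_1$ is bijective and $\varepsilon_2$ is surjective. Therefore $H_0(C(R'_+))_d$ is the cokernel of $\chi^{-1}-1$ on $H^0(\Xi,L^d)$. By (\ref{xi}), this cokernel is $H^0(\Xi_1,L^d)$. The identification is given by restriction, since $\chi=1$ on $\Xi_1$.
\end{proof}

We can now remove the twist.

\begin{thm} \label{hh}
Let $R$ be the coordinate ring of a flag variety. If $d\geq 1$ and $t+d\geq 2$, then $H^t_{\mm}(C(R))_d=0$. Equivalently,
$$H^q_{\mm}(\LL^p)_d=0\qquad\text{whenever } d\geq 1 \text{ and } q+d\geq p+2.$$
\end{thm}

\begin{proof}
Fix $d\geq 1$ and $t\geq 2-d$. We first check (S2) for $C(R')$.

Let $Q=H_0(C(R'))$. By Lemma \ref{twisted}, the sheaf associated with $Q$ on $\Proj R'=G\times X$ is $\cO_{\Xi_1}$. The groups $H^0_{\mm}(Q)_d$ and $H^1_{\mm}(Q)_d$ are the kernel and cokernel of $Q_d\to H^0(\Xi_1,L^d)$. So the first vanishes for $d\geq 2$ and the second for $d\geq 1$. For $t\geq 2$, we have $H^t_{\mm}(Q)_d=H^{t-1}(\Xi_1,L^d)=0$ by (\ref{xi}). Thus $H^t_{\mm}(Q)_d=0$ in all cases.

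For $i\geq 1$, the module $H_i(C(R'))$ is $\mm$-torsion by Lemma \ref{twisted}. So $H^{t+i}_{\mm}(H_i(C(R')))_d$ can be nonzero only if $t=-i$ and $d\leq i+1$. This would give $t+d\leq 1$, which is excluded.

Consequently, $(\check C\otimes_SC(R'))_d$ has no cohomology in degrees greater than $1-d$. It is a complex of free $A$-modules, bounded above in the cohomological grading. Hence it is homotopy equivalent to a complex which is zero in degrees greater than $1-d$. This property survives the base change $A\to\KK$ given by $g=1$, and the first assertion follows. By (\ref{hkr}), we have $H^t_{\mm}(C(R))=\bigoplus_pH^{t+p}_{\mm}(\LL^p)$, which gives the second form.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Powers of the ideal of a flag variety} \label{sec5}

In this section, $X$ is a flag variety of dimension $n$, with ideal $I\neq 0$, and $\rho_s$ is defined by (\ref{rho}). We first complete Theorem \ref{hh} in degrees $d\leq 0$.

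\begin{lem} \label{neg}
Let $p\geq 0$.
\begin{itemize}
\item[(i)] If $d\geq 0$ and $q+d\geq p+2$, then $H^q_{\mm}(\LL^p)_d=0$.
\item[(ii)] If $l\geq 1$ and $p+q\leq n$, then $H^q_{\mm}(\LL^p)_{-l}=0$.
\item[(iii)] If $l\geq 1$, then $H^{n+1-p}_{\mm}(\LL^p)_{-l}$ is dual to $H^p(X,\Omega_X^{n-p}(l))$.
\end{itemize}
\end{lem}

\begin{proof}
The case $d\geq 1$ of (i) is Theorem \ref{hh}. The case $p=d=0$ says that $\cO_X$ has no higher cohomology. In all other cases, with $d=-l$ in (ii) and (iii), the terms of $\LL^p$ vanish in degree $d$. Since $\Spec R$ is smooth away from its vertex, $\LL^p$ sheafifies to a resolution of the vector bundle $\widetilde{\Omega^p_R}$ on $X$. Thus
$$H^q_{\mm}(\LL^p)_d=H^{q-1}(X,\widetilde{\Omega^p_R}(d)).$$
The Euler sequence gives
$$0\longrightarrow\Omega_X^p\longrightarrow\widetilde{\Omega^p_R}\longrightarrow\Omega_X^{p-1}\longrightarrow 0.$$
For $d=0$, assertion (i) follows because $H^b(X,\Omega_X^a)=0$ for $b>a$. By the Akizuki--Nakano theorem, $H^b(X,\Omega_X^a(-l))=0$ for $a+b<n$. This proves (ii), and it identifies the group in (iii) with $H^{n-p}(X,\Omega_X^p(-l))$. Now apply Serre duality.
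\end{proof}

\begin{prop} \label{layers}
Let $j\geq 0$.
\begin{itemize}
\item[(i)] If $H^t_{\mm}(I^j/I^{j+1})_k\neq 0$ and $t+k\geq 2j+2$, then $t=n+1$ and $t+k\leq j+\rho_{j+1}$.
\item[(ii)] If $n+1+k=j+\rho_{j+1}$, then $H^{n+1}_{\mm}(I^j/I^{j+1})_k\neq 0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) As $\dim R=n+1$, we have $0\leq t\leq n+1$. By Lemmas \ref{sym} and \ref{filt}, there is some $p\leq j$ with $H^q_{\mm}(\LL^p)_d\neq 0$, where $q=t-p$ and $d=k-j+p$. Now
$$q+d=t+k-j\geq j+2\geq p+2.$$
So Lemma \ref{neg}(i) shows that $l=-d$ is positive. Parts (ii) and (iii) of that lemma give $t=n+1$ and $H^p(X,\Omega_X^{n-p}(l))\neq 0$. Hence
$$t+k=j+(n+1-p-l)\leq j+\rho_{j+1}.$$

(ii) Choose $p\leq j$ and $l\geq 1$ which attain the maximum defining $\rho_{j+1}$. Then $k=j-p-l$. Apply Lemma \ref{filt} to $\Sym^p\MM$, so that $\Phi^p=\LL^p[-p]$. By Lemma \ref{neg}(ii), we have $H^n_{\mm}(\Phi^0/\Phi^p)_{-l}=0$. So the nonzero group $H^{n+1}_{\mm}(\Phi^p)_{-l}$ embeds into
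$$H^{n+1}_{\mm}(\Sym^p\MM)_{-l}=H^{n+1}_{\mm}(I^p/I^{p+1})_{-l}=H^n(X,(\Sym^p\cN^*)(-l)).$$
By Serre duality, $\Sym^p\cN\otimes\omega_X(l)$ has a nonzero section $\sigma$.

The bundle $\cN(-1)$ is a nonzero quotient of a trivial bundle, so it has a nonzero section $\tau$. The symmetric algebra of $\cN$ is a sheaf of domains. Therefore $\sigma\tau^{j-p}$ is a nonzero section of $\Sym^j\cN\otimes\omega_X(-k)$. Serre duality now gives the assertion.
\end{proof}

We come to the main result of the paper.

\begin{thm} \label{main}
Let $I\neq 0$ be the ideal of a flag variety of dimension $n$. Then for every $s\geq 1$,
\begin{itemize}
\item[(i)] $H^t_{\mm}(S/I^s)_k=0$ whenever $t\leq n$ and $t+k\geq 2s$;
\item[(ii)] $I^s=I^{(s)}\cap\mm^{2s}$;
\item[(iii)] $\reg(I^s)=\reg(I^{(s)})=s+\max\{s,\rho_s\}$.
\end{itemize}
In particular, $I^s$ has a linear resolution if and only if $s\geq\rho_s$, and this holds for all $s\geq n$.
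\end{thm}

\begin{proof}
Filter $S/I^s$ by the modules $I^j/I^{j+1}$, with $0\leq j<s$, and apply Proposition \ref{layers}(i). This gives (i), together with
$$\reg(S/I^s)\leq\max\{2s-1,\ s-1+\rho_s\}.$$
By (\ref{sat}), the case $t=0$ of (i) is (ii). Moreover,
$$\reg(I^{(s)})\leq\reg(I^s)\leq s+\max\{s,\rho_s\}.$$
It remains to bound $\reg(I^{(s)})$ from below.

Since $X$ is not a linear space, some line through two distinct points of $X$ is not contained in $X$. A form in $I^{(s)}$ vanishes to order at least $s$ at both points. If its degree is less than $2s$, it vanishes on the whole line. The zero set of $I^{(s)}$ is $X$, so $I^{(s)}$ has a minimal generator of degree at least $2s$. Thus $\reg(I^{(s)})\geq 2s$.

Now suppose that $\rho_s>s$, and define $k$ by $n+1+k=s-1+\rho_s$. Consider the exact sequence
$$H^n_{\mm}(S/I^{s-1})_k\longrightarrow H^{n+1}_{\mm}(I^{s-1}/I^s)_k\longrightarrow H^{n+1}_{\mm}(S/I^s)_k.$$
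The first term is zero. This is trivial for $s=1$, and otherwise it follows from (i), as $n+k\geq 2s-1$. The middle term is nonzero by Proposition \ref{layers}(ii). By (\ref{sat}), we get $H^{n+1}_{\mm}(S/I^{(s)})_k\neq 0$. Hence $\reg(I^{(s)})\geq s+\rho_s$, which proves (iii). The last assertion follows from $\rho_s\leq n$.
\end{proof}

Theorems \ref{koszul} and \ref{main} together prove (A)--(D) for all flag varieties. Often the numbers $\rho_s$ do not depend on $s$, and then we get exactly the formula known for gap-free graphs.

\begin{cor} \label{full}
Suppose that $H^0(X,\omega_X(2))\neq 0$. This is the case for $X=G/B$ with any ample line bundle. Then for all $s\geq 1$,
$$\reg(I^s)=\reg(I^{(s)})=s+\max\{s,\reg(I)-1\}.$$
\end{cor}

\begin{proof}
The hypothesis gives $\rho_1\geq n-1$, while $n+1-p-l\leq n-1$ for $p,l\geq 1$. So $\rho_s=\rho_1$ for all $s$. On $G/B$ we have $\omega_X(2)=(L\otimes\cA^{-1})^2$, and $L\otimes\cA^{-1}$ is globally generated whenever $L$ is ample.
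\end{proof}

The vanishing in Theorem \ref{main} also controls the singularities of the blow-up algebras of $I$.

\begin{cor} \label{rees}
Let $I\neq 0$ be the ideal of a flag variety. The Rees algebra $\bigoplus_{s\geq 0}I^s$ and the subalgebra $\KK[I_2]\subseteq S$ generated by the quadrics of $I$ have rational singularities. In particular, both are normal and Cohen--Macaulay.
\end{cor}

\begin{proof}
Let $k\geq 2s\geq 0$. Theorem \ref{main} gives $H^t_{\mm}(S/I^s)_k=0$ for all $t$; for $t=n+1$, use (iii) and $\rho_s\leq n$. So $H^0(\PP,\cI^s(k))=(I^s)_k$, and $\cI^s(k)$ has no higher cohomology.

Let $\widetilde\PP$ be the blow-up of $\PP$ along $X$, with exceptional divisor $E$ and hyperplane class $H$. Both $H$ and $D=2H-E$ are base point free. As $X$ is smooth, for $s,j\geq 0$ we have
$$H^q(\widetilde\PP,\cO(sD+jH))=H^q(\PP,\cI^s(2s+j)).$$
Let $\mathbf V$ be the relative spectrum of $\Sym(\cO(D)\oplus\cO(H))$ over $\widetilde\PP$. It is a smooth variety, $H^0(\mathbf V,\cO_{\mathbf V})$ is the Rees algebra, and $H^q(\mathbf V,\cO_{\mathbf V})=0$ for $q>0$. So the projective morphism $\pi$ from $\mathbf V$ to the spectrum of the Rees algebra satisfies $R\pi_*\cO_{\mathbf V}=\cO$.

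By \cite[Theorem 1]{kov}, a variety has rational singularities if it receives a morphism $\pi$ from a smooth variety such that $\cO\to R\pi_*\cO$ has a left inverse. This settles the Rees algebra. For $\KK[I_2]=\bigoplus_s(I^s)_{2s}$, repeat the argument with $\Sym(\cO(D))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pl\"ucker ideals} \label{sec6}

We finish by evaluating $\rho_s$ for the Grassmannian $X=\Gr(a,N)$ in its Pl\"ucker embedding. Write $N=a+b$ and assume that $2\leq a\leq b$. Then $n=ab$ and $\omega_X=\cO_X(-N)$, so
$$\rho_1=n+1-N=(a-1)(b-1).$$
Hence only the pairs with $p+l<N$ can make $\rho_s$ larger than $\rho_1$.

We use the following theorem of Snow \cite[Section 3]{sn}. For $l\geq 1$, the group $H^p(X,\Omega_X^m(l))$ is nonzero if and only if there is a partition of $m$ inside the $a\times b$ rectangle which has no hook of length $l$ and has exactly $p$ hooks of length greater than $l$.

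\begin{lem} \label{hooks}
Let $p\geq 0$ and $l\geq 1$ satisfy $p+l<N$. Then $H^p(X,\Omega_X^{n-p}(l))\neq 0$ if and only if
\begin{itemize}
\item[(i)] $a=2$, $b=2p$ and $l=p+1$; or
\item[(ii)] $a=b=3$, $p=3$ and $l=2$.
\end{itemize}
In both cases, $p+l=N-1$.
\end{lem}

\begin{proof}
The partitions $(2p,p)$ and $(3,2,1)$ show that the group is nonzero in cases (i) and (ii), respectively.

Conversely, let $\lambda$ be a partition of $n-p$ as in Snow's theorem. Encode its boundary by a word of length $N$, with $a$ ones and $b$ zeros. The ones correspond to the rows. The cells of $\lambda$ correspond to the pairs consisting of a zero and a later one, and the hook length is the distance between the two letters. So there are exactly $p$ pairs consisting of a one and a later zero.

Exactly $n-2p$ cells have hook length less than $l$, and each row contains at most $l-1$ of them. Since $p\leq N-l-1$, we obtain
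\begin{equation}\label{count}
(a-2)(b-2)+2(l-1)\leq n-2p\leq a(l-1).
\end{equation}

\vspace{0.2cm}
{\bf Case 1.} Suppose that $a=2$ or $l\leq b-1$. Then both inequalities in (\ref{count}) are equalities, and $l=b-1$ if $a\geq 3$. So $p=N-l-1$, and every row contains the hook lengths $1,\ldots,l-1$. This means that every one is immediately preceded by $l-1$ zeros. There is no further zero directly before them, as no hook has length $l$. Therefore
$$\lambda=\big(a(l-1),\ldots,2(l-1),l-1\big).$$
If $a=2$, then $3(l-1)=2b-p=b+l-1$, which gives (i). If $a\geq 3$, then $a(b-2)=\lambda_1\leq b$. This forces $a=b=3$, which gives (ii).

\vspace{0.2cm}
{\bf Case 2.} Suppose that $a\geq 3$ and $l\geq b$. Put $\delta=N-l$, so that $p<\delta\leq a$. Let $\alpha$ be the number of ones among the first $\delta$ letters, and let $\beta$ be the number of zeros among the last $\delta$ letters. For each $i\leq\delta$, either letter $i$ is a one or letter $i+l$ is a zero. Hence $\alpha+\beta\geq\delta$.

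Each of these $\alpha$ ones precedes the $b-\delta+\alpha$ zeros outside the first $\delta$ positions. Each of these $\beta$ zeros follows the $a-\delta+\beta$ ones outside the last $\delta$ positions. At most $\alpha\beta$ pairs are counted twice. Thus
\begin{align*}
\delta-1\geq p&\geq\alpha(b-\delta)+\beta(a-\delta)+\alpha^2-\alpha\beta+\beta^2\\
&\geq\alpha(b-\delta)+\beta(a-\delta)+\delta^2/4.
\end{align*}
Now $\delta^2/4\geq\delta-1$, with equality only for $\delta=2$. So $\delta=2$ and $\alpha(b-2)+\beta(a-2)=0$. This is impossible, because $a,b\geq 3$ and $\alpha+\beta\geq 2$.
\end{proof}

\begin{thm} \label{grass}
Let $I$ be the Pl\"ucker ideal of $\Gr(a,a+b)$, where $2\leq a\leq b$. For every $s\geq 1$,
$$\reg(I^s)=\reg(I^{(s)})=s+\max\{s,\ (a-1)(b-1)+\epsilon\}.$$
Here $\epsilon=1$ if $a=2$, $b$ is even and $s>b/2$, or if $a=b=3$ and $s\geq 4$. In all other cases, $\epsilon=0$.
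\end{thm}

\begin{proof}
By Lemma \ref{hooks}, we have $\rho_s=(a-1)(b-1)+\epsilon$. Now apply Theorem \ref{main}.
\end{proof}

For $\Gr(2,N)$ with $N\geq 6$, the first linear power is therefore $I^{N-3}$ if $N$ is odd and $I^{N-2}$ if $N$ is even. This agrees with \cite[Theorem B]{pe}. Our last example shows that Theorem \ref{grass} is not a consequence of the formula for edge ideals through the usual degeneration.

\begin{exmp}
Index the Pl\"ucker coordinates by the partitions inside the $a\times b$ rectangle. By the straightening law, $I$ has an initial ideal $I_0$ which is the edge ideal of the graph of incomparable pairs of partitions. For $a\geq 3$, the edges $\{(2),(1,1)\}$ and $\{(3,3,1),(3,2,2)\}$ form a gap in this graph. Hence no power of $I_0$ has a linear resolution \cite[Proposition 1.8]{np}. In contrast, for $\Gr(3,7)$ the ideal $I^s$ has a linear resolution exactly when $s\geq 6$. For $\Gr(3,6)$, the regularities of $I,I^2,I^3,\ldots$ are $5,6,7,9,10,12,14,\ldots$.
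\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
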